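\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[A second moment formula for Rankin--Selberg convolutions]
{A short proof of a second moment formula for Rankin--Selberg convolutions}
\author{Claude}
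\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hoffstein--Lee asymptotic formula for the second
moment of $L(1/2+ir,f\times u_j)$ over $|t_j-T|\ll T^\alpha$. It covers
$1/3\le\alpha\le1$, $0\le r\le T^{2/3}$ and every even weight, with polynomial
dependence on the square-free level. It uses neither multiple Dirichlet series nor
stationary phase. Exceptional eigenvalues, if there are any, contribute a secondary
term which is missing from the original statement and which we compute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to give a short proof of the second moment formula of Hoffstein and Lee
\cite[Theorem 1.1]{HL14}. Their argument continues a shifted Dirichlet series in two
variables to all of $\C^2$, recovers half of the main term from the poles met on the
way, and estimates the remainder with a mean value theorem of Jutila and Motohashi
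\cite{JM05}. None of these steps occurs here. We sum one of the two $L$-functions
exactly and replace the other by an approximate functional equation. The whole main
term then comes from the diagonal, and the remainder is a finite sum to which the
spectral large sieve applies.

We first fix the notation. Let $N$ be square-free, and let $f$ and $g$ be newforms of
even weight $k=2\kappa$ for $\Gamma_0(N)$, with real normalized coefficients $A(n)$
and $B(n)$. Let $\{u_j\}$ be an orthonormal basis of Maass cusp forms for
$\Gamma_0(N)$, with eigenvalues $1/4+t_j^2$. We abbreviate
\[
\int\Phi(u)\,du=\sum_j\Phi(u_j)+\sum_{\mathfrak a}\frac1{4\pi}\int_{-\infty}^\infty
\Phi\big(E_{\mathfrak a}(\cdot,1/2+it)\big)\,dt .
\]
Each $u$ here has a spectral parameter $t_u$ and nonconstant Fourier terms
$\rho_u(n)\sqrt yK_{it_u}(2\pi|n|y)e(nx)$. If $t_j=i\theta_j$ with $\theta_j>0$, then
$u_j$ is called exceptional, and $\theta_j\le7/64$ by \cite{Kim03}. Put
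\[
\cL(s,f\times u)=\zeta(2s)\sum_{n\ge1}\frac{A(n)\rho_u(n)}{n^s},\qquad
D(s)=\sum_{n\ge1}\frac{A(n)B(n)}{n^s}=\frac{L(s,f\times g)}{\zeta(2s)} .
\]
With $s=1/2+ir$ and $w=1/2-ir$, the second moment with an even weight $h$ is
\[
S(h)=\int\frac{h(t_u)}{\cosh\pi t_u}\,\cL(s,f\times u)\,\cL(w,g\times\bar u)\,du .
\]

To describe the main term, write $\Gamma(a\pm b)$ for $\Gamma(a+b)\Gamma(a-b)$ and
$d\mu(t)=\pi^{-2}t\tanh(\pi t)\,dt$. For $Q\mid N$ let $\eta_f(Q)$, $\eta_g(Q)$ be the
Atkin--Lehner eigenvalues, let $\eta=\eta_f\eta_g$, and set
\[
\gamma(s,t)=(2\pi)^{4s-2}\,
\frac{\Gamma(\kappa+\frac12-s\pm it)}{\Gamma(\kappa-\frac12+s\pm it)},\qquad
\varphi_Q(s)=\prod_{p\mid Q}\frac{p^s-p^{1-s}}{p^{2s}-1}
\prod_{p\mid N/Q}\frac{p-1}{p^{2s}-1}.
\]
Then $M(h)=\int_\R \m(s,w;t)h(t)\,d\mu(t)$, where $\m=\m_1+\m_2$ and
\begin{align*}
\m_1&=\zeta(2w)\Big\{\zeta(2s)D(s+w)+\gamma(s,t)\varphi_1(s)\zeta(2-2s)D(1-s+w)\Big\},\\
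\m_2&=\gamma(w,t)\zeta(2-2w)\Big\{\varphi_1(w)\zeta(2s)D(1+s-w)\\
&\hspace{9em}+\gamma(s,t)\zeta(2-2s)D(2-s-w)
\sum_{Q\mid N}\eta(Q)\varphi_Q(s)\varphi_Q(w)\Big\}.
\end{align*}
The poles of the four terms cancel, as we check in Section \ref{ss:main}.

Subconvexity for these $L$-functions goes back to Sarnak \cite{Sar01}, and the Weyl
exponent was reached in \cite{LLY06} and \cite{JM06}. The asymptotic formula is due to
\cite{HL14}. Hoffstein and Lee reworked it in \cite{HL20}, on the basis of
\cite{HLN20}, for all $N$ but with $k\ge4$, $1/3<\alpha<2/3$ and no control of the
level. An error term of the same shape for triple products is indicated in
\cite[\S1.2]{BJN23}. More recently, in level one, H.~Wang and X.~Wang \cite{WW26} have
evaluated a twisted second moment in the weight aspect, and Z.~Wang \cite{Wan26} has
bounded a short second moment in which both forms vary. The result proved here is

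\begin{thm}\label{thm:main}
Let $\epsilon>0$, let $T$ be large, $1/3\le\alpha\le1$, $0\le r\le T^{2/3}$, and
\[
h(t)=e^{-(t-T)^2/T^{2\alpha}}+e^{-(t+T)^2/T^{2\alpha}} .
\]
Then, for a constant $C$ depending only on $k$,
\[
S(h)=M(h)+X(h)+O_{k,\epsilon}\Big(N^CT^\epsilon
\big(T^{3/2-\alpha/2}+T^\alpha r^{3/2}\big)\Big).
\]
Here
\[
X(h)=\sum_{\theta_j>\epsilon/C}\beta_j(r)\int_\R|t/2\pi|^{2\theta_j-1}h(t)\,d\mu(t),
\]
with $\beta_j(r)$ given in \eqref{e:beta}. This term is zero if $\Gamma_0(N)$ has no
exceptional eigenvalue. For every $N$ it is absorbed by the error term if
$\alpha\le25/32$ or $r\ge T^{7/32}$.

For $r=0$ and fixed $\alpha$ we have
$M(h)=T^{1+\alpha}P_d(\log T)+O(T^{1+\alpha-\delta})$ with some $\delta>0$. The
polynomial $P_d$ has degree $d=3$ and leading coefficient
$c\Res_{s=1}L(s,f\times f)$ if $f=g$. It has degree $d=2$ and leading coefficient
$c'L(1,f\times g)$ if $f\ne g$. The constants $c,c'>0$ depend only on $\alpha$.
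\end{thm}

Take $f=g$ and $\alpha=1/3$. Positivity and the bound
$|\rho_{u_j}(1)|^2\gg N^{-C}T^{-\epsilon}\cosh\pi t_j$ of \cite{Iwa90} give

\begin{cor}
If $u_j$ is a newform with $t_j=T$, then
$L(1/2+ir,f\times u_j)\ll N^CT^{2/3+\epsilon}$ for $|r|\le T^{2/3}$.
\end{cor}

\begin{rmk}
The statement in \cite{HL14} has no term $X(h)$, because the estimates in Section 6 of
that paper treat every $t_j$ as real. Theorem \ref{thm:main} recovers it in the whole
range of $\alpha$ and $r$ whenever Selberg's conjecture holds for $\Gamma_0(N)$, as is
known for $N\le880$ \cite{BLS20}. It also recovers it for all $N$ when
$\alpha\le25/32$ or $r\ge T^{7/32}$. In the remaining case we cannot drop $X(h)$, and
the theorem shows that no method can drop it without new information on exceptional
forms. Indeed, at $\alpha=1$ and $r=0$ an exceptional parameter $\theta$ contributes
$T^{1+2\theta}$ times a positive multiple of $\sum_{\theta_j=\theta}\beta_j(0)$. The
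formula without $X(h)$ is therefore equivalent there to the vanishing of all these
sums. For a newform, $\beta_j(0)$ is an elementary multiple of
$\langle y^kf\bar g,u_j\rangle\rho_{u_j}(1)L(1/2,u_j)^2$.
\end{rmk}

\begin{rmk}
The theorem of \cite{HL14} is printed with a single Gaussian but proved for the even
weight $h(t)(t^2+\frac14)/(t^2+R)$. We use only the bounds \eqref{e:hbounds}, so that
weight (for $R\ge1$) and $e^{-(|t|-T)^2/T^{2\alpha}}$ are covered too. The main term in
\cite{HL14} consists of the same four products of $L$-values. Two of its gamma quotients
are written differently, by an amount that \eqref{e:stirling} places inside the error
term, and some of its constants are misprinted. We derive $\m$ from scratch, in the
symmetric form predicted by the recipe of \cite{CFKRS05}.
\end{rmk}

The proof runs as follows. Put $H=T^\alpha$ and $Z=T/H+r$, so that the error term is
about $HZ^{3/2}$. The off-diagonal part of the first moment is a shifted convolution
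sum. The Mellin transform of its kernel is an explicit integral of gamma functions,
which has size $H$ and is negligible above height $Z$. After summation against $g$ we
therefore obtain a spectral sum over $t_u\ll Z$ with weight $Ht_u^{-1/2}$, and this has
size $HZ^{3/2}$.

The sequence of trace formula, Voronoi summation and spectral expansion is that of
\cite{Sar01,LLY06}. The large sieve is applied to the shifts in \cite{BJN23,WW26} as
well. Exact first moments were obtained from the trace formula in \cite{GZ99,HLN20}, and
the identity in Theorem \ref{thm:first} is a variant of theirs and of
\cite[Theorem 1.4]{HL14}. The savings come from the unequal treatment of the two
$L$-functions, from evaluating the kernel by Sonine's integrals, and from proving its
decay by a difference equation. In contrast with \cite{BJN23,WW26,Wan26}, the moduli
are never divided into ranges and there is no stationary phase analysis.

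Section \ref{s:prelim} collects standard facts, and Section \ref{s:first} treats the
first moment. Section \ref{s:second} proves Theorem \ref{thm:main}, subject to an upper
bound established in Section \ref{s:upper} and to the evaluation of $X(h)$ in Section
\ref{s:exc}. A reader interested in level one may put $Q=1$ throughout and omit Section
\ref{s:exc}.

Below, $C$ depends only on $k$ and may change from line to line. We write $x\lle y$ for
$x\ll N^CT^{C\epsilon}y$, and replace $\epsilon$ by $\epsilon/C$ at the end; until then
$X(h)$ is a sum over $\theta_j>\epsilon$. A quantity is \emph{negligible} if it is
$O(N^CT^{-\Lambda})$ for any $\Lambda$ prescribed in advance. Deligne's bound is used
without comment.

\section{Eisenstein series and summation formulas}\label{s:prelim}

\subsection{Cusps and functional equations}
For $Q\mid N$ let $W_Q\in SL_2(\R)$ be an Atkin--Lehner matrix. The coset
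$\Gamma_0(N)W_Q$ consists of the matrices
\[
\begin{pmatrix}a\sqrt Q&b/\sqrt Q\\ c\sqrt Q&d\sqrt Q\end{pmatrix},\qquad
a,b,c,d\in\mathbb Z,\quad (N/Q)\mid c,\quad adQ-bc=1 .
\]
The $W_Q$ normalize $\Gamma_0(N)$ and are scaling matrices for its cusps. Write
$u^Q=u\circ W_Q$, and let $\cC_Q$ be the set of positive multiples of $N/Q$ prime to
$Q$. Define
\[
\sigma_Q(l)=\zeta(2s)\sum_{c\in\cC_Q}(c\sqrt Q)^{-2s}
\sideset{}{^*}\sum_{d\bmod c}e(dl/c).
\]
For $p^a\,\|\,l$ put $\sigma_{(p)}=\sum_{i=0}^ap^{i(1-2s)}$. Expanding in an Euler
product, we find $\sigma_Q(0)=\varphi_Q(s)\zeta(2s-1)$ and
\[
\sigma_Q(l)=\prod_{p\nmid N}\sigma_{(p)}\prod_{p\mid Q}\frac{p^{-s}}{1-p^{-2s}}
\prod_{p\mid N/Q}\Big(\sigma_{(p)}-\frac1{1-p^{-2s}}\Big)\qquad(l\ne0).
\]
The latter is $O((N|l|)^\epsilon)$ for $\Re s\ge1/2$.

Let $E^*(z,s)=\pi^{-s}\Gamma(s)\zeta(2s)E_\infty(z,s)$. The $l$th Fourier coefficient
of $E^*(W_Qz,s)$ is $2\sigma_Q(l)|l|^{s-1/2}$ for $l\neq0$, and
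$E^*(z,s)=\sum_Q\varphi_Q(s)E^*(W_Qz,1-s)$; see \cite[Theorems 3.4 and 6.5]{Iwa02}.
Moreover $\prod_{p\mid N}(1-p^{-2s})E^*(z,s)$ is a combination of level one series, so
it has at most simple poles at $s=0,1$, with constant residues.

Now let $\Phi$ be $\Gamma_0(N)$-invariant, of rapid decay at the cusps and of mean
zero, and put
\[
\cI_Q(w)=\pi^{-w}\Gamma(w)\zeta(2w)\int_0^\infty\!\!\int_0^1\Phi(W_Qz)y^{w-2}\,dx\,dy .
\]
Unfolding shows that $\prod_{p\mid N}(1-p^{-2w})\cI_Q(w)$ is entire and that
\begin{equation}\label{e:RS}
\cI_1(w)=\sum_{Q\mid N}\varphi_Q(w)\,\cI_Q(1-w).
\end{equation}
Let $R$ be the Maass raising operator, which acts in weight $\ell$ as
$iy\partial_x+y\partial_y+\ell/2$. For $\Phi=y^\kappa g\,\overline{R^\kappa u}$,
formula 7.621.11 of \cite{GR00} shows that $\cI_Q(w)$ is a constant times
$\eta_g(Q)(2\pi)^{-2w}\Gamma(\kappa-\frac12+w\pm it_u)\cL(w,g\times\overline{u^Q})$.
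Hence, for newforms, oldforms and Eisenstein series alike,
\begin{equation}\label{e:FE}
\cL(w,g\times\bar u)=\gamma(w,t_u)\sum_{Q\mid N}\eta_g(Q)\varphi_Q(w)\,
\cL(1-w,g\times\overline{u^Q}).
\end{equation}

\subsection{The results quoted}
Let $h$ be even, holomorphic and rapidly decreasing in $|\Im t|\le1$. For $m,n\ge1$,
Kuznetsov's formula \cite[Theorem 9.3]{Iwa02} reads
\begin{multline}\label{e:kuz}
\int\frac{h(t_u)}{\cosh\pi t_u}\rho_u(m)\overline{\rho_{u^Q}(n)}\,du
=\delta_{Q,1}\delta_{m,n}\int h\,d\mu\\
+\sum_{c\in\cC_Q}\frac1{c\sqrt Q}\sum_{adQ\equiv1\,(c)}e\Big(\frac{am+dn}c\Big)\,
h^+\Big(\frac{4\pi\sqrt{mn}}{c\sqrt Q}\Big),
\end{multline}
where $h^+(y)=\frac{2i}\pi\int_\R J_{2it}(y)h(t)t\,dt/\cosh\pi t$. For the same $a,c,d$
and $F\in C_c^\infty(0,\infty)$, Voronoi's formula \cite[Theorem A.4]{KMV02} is
\begin{equation}\label{e:vor}
\sum_mA(m)e\Big(\frac{am}c\Big)F(m)=\frac{2\pi i^k\eta_f(Q)}{c\sqrt Q}
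\sum_mA(m)e\Big(-\frac{dm}c\Big)
\int_0^\infty F(x)J_{k-1}\Big(\frac{4\pi\sqrt{mx}}{c\sqrt Q}\Big)dx .
\end{equation}
For $K,L\ge1$ and either sign, the spectral large sieve \cite[Theorem 2]{DI82} is
\begin{equation}\label{e:LS}
\int_{|t_u|\le K}\Big|\sum_{1\le l\le L}a_l\rho_{u^Q}(\pm l)\Big|^2
\frac{du}{\cosh\pi t_u}\ll L^\epsilon(K^2+L)\sum_l|a_l|^2 .
\end{equation}
By \eqref{e:FE}, \eqref{e:LS} and Phragm\'en--Lindel\"of, our $L$-functions, divided by
$(\cosh\pi t_u)^{1/2}$, are polynomially bounded in all parameters in vertical strips,
away from their poles.

Finally we record a form of Stirling's formula. If $\Re a$ is bounded and
$a\ll T^{2/3}$, then
\begin{equation}\label{e:stirling}
\Gamma(a\pm it)\cosh\pi t=\pi t^{2a-1}\exp\big(O((1+|a|)^3T^{-2})\big)
\qquad(T/3\le\Re t\le4T,\ |\Im t|\le T/9).
\end{equation}
By Cauchy's estimates, each $t$-derivative of this function or of its reciprocal gains
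a factor $(1+|a|)/T$ when $T/2\le|\Re t|\le3T$ and $\Im t$ is bounded.

\subsection{Triple products}
For fixed $N$ the next bound is due to Good \cite{Goo81}; see also \cite{BR99}. We prove
it in order to control the level. The use of highest weight vectors is as in
\cite{KMP21,ABK25}.

\begin{lem}\label{lem:triple}
Let $V=y^kf\bar g$. For $K\ge1$,
\[
\int_{|t_u|\le K}|\langle V,u\rangle|^2\cosh(\pi t_u)\,du\ll N^CK^{2k}.
\]
\end{lem}

\begin{proof}
Since $R$ kills $y^\kappa\bar g$, we have $R^nV=R^n(y^\kappa f)\cdot y^\kappa\bar g$. On
an eigenfunction of weight $2j$ and eigenvalue $\lambda$, the operator $R^*R$ acts as
$\lambda+j(j+1)$. Therefore
\[
\int|\langle V,u\rangle|^2\prod_{j=0}^{n-1}\big(t_u^2+(j+\tfrac12)^2\big)du
\le\|R^nV\|_2^2\le\frac{n!\,\Gamma(n+k)}{\Gamma(k)}\,
\|y^\kappa f\|_2^2\,\|y^\kappa g\|_\infty^2 .
\]
Both norms on the right are $O(N^C)$, because every point can be moved to height
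$\gg1/N$ by some element of $\bigcup_Q\Gamma_0(N)W_Q$. Take $n=\lceil K^2\rceil$. By the
product formula for $\cosh$, the product on the left is
$\gg\Gamma(n+\frac12)^2\cosh\pi t_u$ for $|t_u|\le K$. It remains to note that
$n!\,\Gamma(n+k)\ll n^k\Gamma(n+\frac12)^2$.
\end{proof}

\section{A first moment formula}\label{s:first}

From now on $\nu=s-1/2$, the number $T$ is large, and $H$ and $Z$ satisfy
\[
1\le H\le T,\qquad 1+r\ll Z\ll T^{2/3}.
\]
We call $h$ \emph{admissible} if it is even, smooth and supported on real $t$ with
$T\le|t|\le2T$, and if
\[
h^{(j)}\ll_j(Z/T)^j\quad(j\ge0),\qquad \int_\R|h(t)|\,dt\ll H .
\]
For such $h$ put
\[
\cF_Q(n;h)=\eta_f(Q)\int\frac{h(t_u)}{\cosh\pi t_u}\cL(s,f\times u)
\overline{\rho_{u^Q}(n)}\,du,
\]
and define the remainder $\cR_Q(n;h)$ by
\begin{equation}\label{e:first}
\cF_Q(n;h)=A(n)\int\Big(\delta_{Q,1}\frac{\zeta(2s)}{n^s}
+\gamma(s,t)\varphi_Q(s)\frac{\zeta(2-2s)}{n^{1-s}}\Big)h(t)\,d\mu(t)+\cR_Q(n;h).
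\end{equation}
The bracket is regular at $s=1/2$, since $\gamma(1/2,t)=1$ and
$\varphi_Q(1/2)=\delta_{Q,1}$. Trivially $\cR_Q(n;h)\ll n(NT)^C$.

\begin{thm}\label{thm:first}
Let $h$ be admissible and $\nu=ir$, and fix large numbers $\sigma_0$ and $\Lambda$. Then
\begin{equation}\label{e:R}
\cR_Q(n;h)=n^{s-1}\sum_{m\ne n}A(m)\sigma_Q(m-n)
\Big(\frac{\max(m,n)}{\min(m,n)}\Big)^{\frac{k-1}2}
\psi\Big(\frac{m-n}n\Big)+O(N^CnT^{-\Lambda}),
\end{equation}
where
\begin{equation}\label{e:psi}
\psi(\pm y)=\frac1{2\pi i}\int_{(\sigma)}\Psi_\pm(\omega)y^{\nu-\omega}\,d\omega
\qquad(y>0).
\end{equation}
The functions $\Psi_\pm$ are linear in $h$. They are holomorphic in
$\omega=\sigma+i\tau$ for $1/4\le\sigma\le\sigma_0$, where they satisfy
\begin{equation}\label{e:Psibound}
\Psi_\pm(\omega)\ll\begin{cases}
HT^{1-2\sigma}\big((1+|\tau-r|)(1+|\tau+r|)\big)^{\sigma-1/2},&|\tau|\le ZT^\epsilon,\\
T^{-\Lambda}\tau^{-2},&|\tau|>ZT^\epsilon .
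\end{cases}
\end{equation}
\end{thm}

Choosing first $\sigma$ and then $\Lambda$ large, we deduce that, for any prescribed
$\Lambda'$,
\begin{equation}\label{e:support}
\psi(y)\ll T^{-\Lambda'}(\xi_1/|y|)^{k+2}\qquad\text{for }
|y|\ge\xi_1:=T^{3\epsilon}Z^2/T^2 .
\end{equation}

\subsection{A proof of the identity}
We begin by making $h$ entire. Let $P(t)=\prod_{j=0}^{j_0}(t^2+(j+\frac12)^2)$, with
$j_0$ large in terms of $\sigma_0$, $\Lambda$ and $\epsilon$. Let $\varpi$ be an even
function whose Fourier transform lies in $C_c^\infty(\R)$ and equals $1$ near $0$. Put
\[
h^*=P\cdot\big((h/P)*\varpi\big).
\]
This function is even and entire, and $h^*(t)/\cosh\pi t$ is holomorphic for
$|\Im t|\le j_0$. In any fixed horizontal strip, $h^*$ satisfies the derivative and
$L^1$ bounds of $h$. It is smaller than every power of $1/(T+|t|)$ there unless
$T/2\le|\Re t|\le3T$. On the real line the same is true of $h^*-h$ without exception,
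because the Fourier transform of $h/P$ is concentrated at frequencies
$\ll Z/T\ll T^{-1/3}$. Replacing $h$ by $h^*$ in \eqref{e:first} therefore costs only
the error term in \eqref{e:R}. For $h^*$ we prove an exact identity.

Let $\Re s$ be close to $2$, open $\cL(s,f\times u)$ and apply \eqref{e:kuz} to $h^*$.
The diagonal is the first main term in \eqref{e:first}. Moving the integral for $h^+$
to the line $\Im t=-\delta$, with $6\le\delta\le j_0$, shows that $h^+(y)$ and its
first three derivatives are $O_h(\min(y^8,y^{-1/2}))$. Hence \eqref{e:vor} applies to
$F(x)=x^{-s}h^+(4\pi\sqrt{xn}/c\sqrt Q)$: after a dyadic partition and three
integrations by parts, all the sums converge absolutely. The sum over $d$ becomes a
Ramanujan sum, and the Kloosterman term in $\cF_Q(n;h^*)$ becomes
\begin{equation}\label{e:kloo}
n^{s-1}\sum_{m\ge1}A(m)\sigma_Q(m-n)\Psi(m/n),
\end{equation}
where
\[
\Psi(x)=i^k(4\pi)^{2\nu}\int_0^\infty y^{-2\nu}h^+(y)J_{k-1}(y\sqrt x)\,dy .
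\]

Now let $0<\Re\nu\le2$ and $0<\Re z<1/2$, put $\omega=z+\nu$, and define
\[
\Psi_\pm(\omega)=\int_{x>0,\ \pm(x-1)>0}x^{\mp(k-1)/2}\,\Psi(x)\,|x-1|^{z-1}dx .
\]
Sonine's integrals \cite[6.567.1, 6.592.10]{GR00} say that the same transform of
$J_{k-1}(y\sqrt x)$ is $\Gamma(z)(2/y)^zJ_{k-1\mp z}(y)$. The double integral converges
absolutely, and the remaining integral over $y$ is \cite[6.574.2]{GR00}:
\[
\int_0^\infty J_p(y)J_q(y)\frac{dy}{y^\beta}=
\frac{2^{-\beta}\,\Gamma(\beta)\,\Gamma(\frac{p+q+1-\beta}2)}
{\Gamma(\frac{\beta+1+q-p}2)\Gamma(\frac{\beta+1+q+p}2)\Gamma(\frac{\beta+1+p-q}2)}
\qquad\big(0<\Re\beta<\Re(p+q+1)\big).
\]
We use it with $p=2it$, $q=k-1\mp z$ and $\beta=2\nu+z$, and also with $z=0$. In terms of
\[
I(a,b)=\frac{2i^{k+1}}\pi\int_{\Im t=-\delta}
\frac{\Gamma(\kappa-a+it)}{\Gamma(1-\kappa+a+it)}\cdot
\frac{h^*(t)\,t}{\Gamma(\kappa+b\pm it)\cosh\pi t}\,dt
\]
the result is
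\begin{equation}\label{e:Psi}
\begin{gathered}
\Psi_+(\omega)=(2\pi)^{2\nu}\Gamma(\omega\pm\nu)I(\omega,\nu),\qquad
\Psi_-(\omega)=(2\pi)^{2\nu}\Gamma(\omega\pm\nu)I(\nu,\omega),\\
\Psi(1)=(2\pi)^{2\nu}\Gamma(2\nu)I(\nu,\nu).
\end{gathered}
\end{equation}
If $\Re a<\kappa$ we may return to real $t$ and symmetrize. The reflection formula gives
\begin{equation}\label{e:I}
I(a,b)=2\cos(\pi a)\int\frac{\Gamma(\kappa-a\pm it)}{\Gamma(\kappa+b\pm it)}
\,h^*(t)\,d\mu(t).
\end{equation}

The expressions \eqref{e:Psi} for $\Psi_\pm$ are holomorphic for
$|\Re\nu|<\Re\omega<\delta$, and by Stirling's formula they are $O(\tau^{-2})$, locally
uniformly in $\nu$. Mellin inversion gives $\Psi(x)=x^{\pm(k-1)/2}\psi(x-1)$ for
$\pm(x-1)>0$. Taking $\sigma$ large shows that $\Psi(x)\ll x^{-2}$ at infinity, so
\eqref{e:kloo} continues term by term to $\Re s=1/2$. Its term $m=n$ is the second main
term in \eqref{e:first}, by \eqref{e:I} and
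$2\cos(\pi\nu)\Gamma(2\nu)\zeta(2\nu)=(2\pi)^{2\nu}\zeta(1-2\nu)$. The other terms give
\eqref{e:R}.

\subsection{A proof of the bounds}
Let $\nu=ir$, and move the line in $I(a,b)$ to $\Im t=-\sigma$. Here
$\{a,b\}=\{\omega,\nu\}$. Write $x=|\Re t|$. The gamma factors in $\Psi_\pm$, together
with $1/\cosh\pi t$, have exponential size at most $e^{\pi E}$, where
\[
E=\min(|\Im a|,x)+\max(|\Im b|-x,0)-\max(|\tau|,r)\le0 .
\]
If $|\tau|\le ZT^\epsilon$, only $T/2\le x\le3T$ matters. The powers in Stirling's
formula contribute $T^{1-2\sigma}$ to the integrand there, and the first line of
\eqref{e:Psibound} follows.

Let $|\tau|>ZT^\epsilon$. For $\Psi_-$ we have $E=\min(r,x)-\min(|\tau|,x)$, so
$-E\gg T^\epsilon$ when $x\ge T/2$. The powers are $O(|\tau|^{-k}(T+x)^{O(1)})$, and
$h^*$ is negligible when $x<T/2$. This settles $\Psi_-$. For $\Psi_+$ we have
$E\le\max(x,r)-|\tau|$, which with the decay of $h^*$ settles $|\tau|>4T$.

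For $\Psi_+$ and $ZT^\epsilon<|\tau|\le4T$, put $c=\kappa-\omega$ and write the
integrand of $I(\omega,\nu)$ as $q(t)h_1(t)$, with $q(t)=\Gamma(c+it)/\Gamma(1-c+it)$.
The function $q_1(t)=(it-c)q(t)$ satisfies $q_1(t-i)-q_1(t)=2c\,q(t)$. A shift of the
contour gives
\[
\int q(t)h_1(t)\,dt=\int q(t)\,\frac{it-c}{2c}\big(h_1(t+i)-h_1(t)\big)\,dt .
\]
By \eqref{e:stirling}, each derivative of $h_1$ gains $Z/T$ in the range that matters.
So the function that replaces $h_1$ is smaller, with all its derivatives, by a factor
$O(Z/|\tau|)=O(T^{-\epsilon})$. Repeating this step $j_0$ times completes the proof of
Theorem \ref{thm:first}.\qed

\section{Application to the second moment}\label{s:second}

We will deduce Theorem \ref{thm:main} from the following more general statement.

\begin{thm}\label{thm:second}
If $h$ is admissible, then $S(h)-M(h)-X(h)\lle HZ^{3/2}$.
\end{thm}

\subsection{The approximate functional equation}
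Let $G(v)=e^{v^2}\prod_{p\mid N}(1-p^{-2w-2v})/(1-p^{-2w})$. Then
\begin{equation}\label{e:AFE}
\cL(w,g\times\bar u)=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(-2)}\Big)
\cL(w+v,g\times\bar u)\,T^{2v}G(v)\frac{dv}v .
\end{equation}
In the second integral apply \eqref{e:FE} and change $v$ to $-v$. It follows that $S(h)$
is a sum of integrals
\begin{equation}\label{e:pieces}
\frac1{2\pi i}\int_{(2)}\cG(v)\sum_{n\ge1}\frac{B(n)}{n^{w_0+v}}\cF_Q(n;h_v)\,dv .
\end{equation}
The first has
\[
Q=1,\qquad w_0=w,\qquad h_v=h,\qquad \cG(v)=\zeta(2w_0+2v)T^{2v}G(v)/v .
\]
The others, one for each $Q\mid N$, have
\begin{gather*}
w_0=1-w,\qquad h_v(t)=T^{-4v}\gamma(w-v,t)h(t),\\
\cG(v)=\eta(Q)\varphi_Q(w-v)\zeta(2w_0+2v)T^{2v}G(-v)/v .
\end{gather*}
In all cases $\cG$ is holomorphic for $\Re v>0$. In any fixed vertical strip inside
$\Re v\ge\epsilon$ we have $\cG(v)\ll N^C(N^3T^2)^{\Re v}e^{-|v|^2/2}$, and
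$e^{-|v|}h_v$ is admissible uniformly in $v$. The last claim follows from
\eqref{e:stirling} if $|v|\le T^{2/3}$, and from the polynomial growth of $\gamma$
otherwise. We now insert \eqref{e:first} into \eqref{e:pieces}.

\subsection{The main term}\label{ss:main}
The function $D(z)$ is holomorphic for $\Re z>1/2$, except for a simple pole at $z=1$
when $f=g$, and it satisfies the convexity bound \cite[Chapter 5]{IK04}. So for
$|\Re s-\frac12|+|\Re w-\frac12|<\frac12$ the terms of $\m$ have at most simple poles
along $s=\frac12$ and $w=\frac12$ and, when $f=g$, along $s=w$ and $s+w=1$. Along each
line the residues cancel in pairs, because
\[
\gamma(\tfrac12,t)=1,\quad \varphi_Q(\tfrac12)=\delta_{Q,1},\quad
\gamma(s,t)\gamma(1-s,t)=1,\quad \sum_{Q\mid N}\varphi_Q(s)\varphi_Q(1-s)=1 .
\]
Thus $\m$ is holomorphic. Along $s=\frac12$ the same holds for $\m_1$ and $\m_2$
separately. Near a removable singularity we estimate by Cauchy's formula on circles of
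radius $\asymp\epsilon$. In particular $\m(s,w;t)\ll N^C(T+|t|)^{C\epsilon}$.

Write $[\phi]_b=\frac1{2\pi i}\int_{(b)}\phi(s,w+v;t)T^{2v}G(v)\,dv/v$, and take
$b=\frac12-\epsilon$. The main terms of \eqref{e:first} contribute to $S(h)$ the
integral against $h\,d\mu$ of
\begin{align*}
[\m_1]_2-[\m_2]_{-2}=[\m_1]_b-[\m_2]_{-b}
&=\big([\m]_b-[\m]_{-b}\big)+[\m_1]_{-b}-[\m_2]_b\\
&=\m(s,w;t)+[\m_1]_{-b}-[\m_2]_b .
\end{align*}
In $[\m_1]_{-b}$ the factor $T^{2v}$ is $\lle T^{-1}$, and in $[\m_2]_b$ so is
$T^{2v}\gamma(w+v,t)$. By convexity the zeta function involving $v$ is
$\lle(1+r)^{1/2}$, and $D$ is $\lle1+r$. These bounds hold up to powers of $1+|v|$,
which $G$ absorbs. Since $\int|h|\,d\mu\ll TH$, the main terms contribute $M(h)$ with
an error $\lle H(1+r)^{3/2}$.

\subsection{The remainder}\label{ss:rem}
For exceptional $u_j$ put
\[
b_j=\frac{(4\pi)^k\,\Gamma(2\theta_j)\,\langle V,u_j\rangle}
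{2\,\Gamma(\frac12+\theta_j)\Gamma(k-\frac12+\theta_j)},
\]
and define
\[
\cE_Q(x;h)=\sum_{\theta_j>\epsilon}b_j\,x^{s+\theta_j-3/2}
\sum_{l\ne0}\frac{\sigma_Q(l)\rho_{u_j}(l)}{|l|^{\theta_j}}\,\psi\Big(\frac lx\Big).
\]
There are $O(N^C)$ exceptional forms, so \eqref{e:psi} with $\sigma=2$ and $\sigma=3$
gives $\cE_Q(x;h)\ll(NT)^C\min(x^{5/4},x^2)$. Let $Y=N^3T^{2+\epsilon}$, and let $\chi$
be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In Section
\ref{s:upper} we will prove

\begin{prop}\label{prop:upper}
If $h$ is admissible, $\Re w_1=1/2+\epsilon$ and $w_1\ll ZT^\epsilon$, then
\[
\sum_{n\ge1}\frac{B(n)}{n^{w_1}}\chi\Big(\frac nY\Big)\cR_Q(n;h)
-\int_0^\infty\chi\Big(\frac xY\Big)\cE_Q(x;h)\frac{dx}{x^{w_1}}\lle HZ^{3/2}.
\]
\end{prop}

Consider \eqref{e:pieces} with $\cR_Q$ in place of $\cF_Q$. Inserting $\chi(n/Y)$ causes
a negligible error, as one sees by moving $v$ far to the right in the complementary
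sum. We then move to $\Re v=\epsilon$, where only $|v|\le T^\epsilon$ matters, and apply
the proposition. In the term containing $\cE_Q$ we undo these two steps. Altogether,
\begin{equation}\label{e:almost}
S(h)-M(h)-X^*(h)\lle HZ^{3/2},
\end{equation}
where $X^*(h)$ is the sum, over the same data as in \eqref{e:pieces}, of
\begin{equation}\label{e:Xstar}
\frac1{2\pi i}\int_{(2)}\cG(v)\int_0^\infty\cE_Q(x;h_v)\frac{dx}{x^{w_0+v}}\,dv .
\end{equation}
If there are no exceptional eigenvalues, this is Theorem \ref{thm:second}. Otherwise we
also need the following statement, proved in Section \ref{s:exc}.

\begin{prop}\label{prop:exc}
If $h$ is admissible, then $X^*(h)-X(h)\lle HZ^{3/2}$. Moreover
$\beta_j(r)\lle(1+r)^{1/2}$ for $\theta_j>\epsilon$.
\end{prop}

\subsection{A proof of Theorem \ref{thm:main}}
Put $H=T^\alpha$ and $Z=T/H+r\le2T^{2/3}$. The weight in Theorem \ref{thm:main} satisfies
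\begin{equation}\label{e:hbounds}
h^{(j)}(t)\ll_j\min(t,H)^{-j}e^{-|t-T|/H}\quad(t\ge1),\qquad
h(t_u)\ll e^{-T/H}\quad(|t_u|\le1).
\end{equation}
Let $T_0$ be $Z^{3/2}/100$ plus a large constant. A smooth partition gives
$h=h_0+\sum_Kh_K$. Here $h_0$ is supported on $|t|\le2T_0\le T/2$, each $h_K$ is
supported on $K\le|t|\le2K$, and $K\ge T_0$ runs through a geometric progression. By
\eqref{e:hbounds}, $(1+K/T)^2h_K$ is admissible with $(K,\min(H,K),Z)$ in place of
$(T,H,Z)$. Theorem \ref{thm:second} therefore handles $\sum_Kh_K$ with an error
$\lle HZ^{3/2}$.

For $h_0$, use \eqref{e:AFE} with $T_0$ in place of $T$, and note that $r\ll T_0$. It
expresses each $L$-function through Dirichlet polynomials of length $\lle T_0^2$. Since
$h_0\ll H/T$, Cauchy--Schwarz and \eqref{e:LS} give
$S(h_0)\lle HT_0^2/T\ll HZ^{3/2}$. The same bound holds trivially for $M(h_0)$ and
$X(h_0)$. This proves the asymptotic formula. Also $X(h)\lle HT^{7/32}(1+r)^{1/2}$,
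which is $\lle HZ^{3/2}$ as soon as $Z\ge T^{7/32}$.

It remains to treat $r=0$. Write $s=\frac12+a$, $w=\frac12+b$ and $\ell=4\log|t/2\pi|$,
so that $\gamma(s,t)=e^{-a\ell}(1+O(t^{-2}))$ for small $a$. By Cauchy's formula,
$\m(\frac12,\frac12;t)$ is a polynomial in $\ell$ up to $O(1/|t|)$. Its top term comes
from the leading Laurent coefficients, and so equals the top term at $a=b=0$ of
\[
\frac{D(1+a+b)-e^{-a\ell}D(1-a+b)-e^{-b\ell}D(1+a-b)+e^{-(a+b)\ell}D(1-a-b)}{4ab}.
\]
This is $D(1)\ell^2/4$ if $f\ne g$, and $\Res_{z=1}D(z)\,\ell^3/24$ if $f=g$. Now
integrate against $h\,d\mu$, substituting $|t|=T+Hx$ if $\alpha<1$ and $t=Tx$ if
$\alpha=1$. This gives the last assertion of the theorem.\qed

\section{Upper bounds for the shifted sums}\label{s:upper}

This section contains the proof of Proposition \ref{prop:upper}.

\subsection{Separation of variables}\label{ss:sep}
Insert \eqref{e:R}, and write
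\[
l=m-n,\qquad \xi=\frac{|l|}{\max(m,n)},\qquad \xi'=\frac{|l|}n .
\]
Thus $\xi'=\xi/(1-\xi)$ if $l>0$, and $\xi'=\xi$ if $l<0$. By \eqref{e:support} the
terms with $\xi'>\xi_1$ are negligible, even in absolute value. The other terms have
\[
|l|\le L:=2Y\xi_1\lle Z^2,\qquad 1/(3Y)\le\xi\le\xi_1 .
\]
We may therefore restrict to $|l|\le L$ and insert a smooth partition of unity
$\sum U(\xi/\xi_0)$ of this range. Here $U$ is supported in $[1,2]$, and $\xi_0$ takes
$O(\log Y)$ values with $1/Y\ll\xi_0\le\xi_1$. The sum is now finite even without
$\chi(n/Y)$. We remove that factor by Mellin inversion on the line of real part
$\epsilon$, truncated at height $T^\epsilon$, which only shifts $w_1$. Finally we take
$\sigma=1/2$ in \eqref{e:psi} and discard $|\tau|>ZT^\epsilon$.

Fix the sign of $l$ and put $\lambda=w_1-s$, so that now $\Re\lambda=2\epsilon$ and
$\lambda\ll ZT^\epsilon$. We are left with
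\[
\Sigma=\sum_{0<\pm l\le L}\frac{\sigma_Q(l)}{|l|^{1+\lambda}}
\sum_{m-n=l}A(m)B(n)(1-\xi)^{\frac{k-1}2}F(\xi),
\]
where
\[
F(\xi)=U(\xi/\xi_0)(1-\xi)^{1-k}(\xi')^{1+\lambda}\psi(\pm\xi').
\]

By \eqref{e:psi} and \eqref{e:Psibound}, $F$ is an integral over $|\tau|\le ZT^\epsilon$,
with density $O(H)$, of functions
\[
\xi^{1/2+\lambda+\nu-i\tau}\cdot U(\xi/\xi_0)(1-\xi)^c,\qquad
\Re c\ll1,\quad c\ll ZT^\epsilon .
\]
The factor $(1-\xi)^c$ hardly oscillates, since
$c\,\xi_0\ll T^{4\epsilon}Z^3/T^2\ll T^{4\epsilon}$. Integration by parts shows that the
Mellin transform of each of these functions is concentrated within $T^{4\epsilon}$ of a
single height, which moves with $\tau$ at unit speed. With $Z_1=ZT^{4\epsilon}$ we
obtain, for bounded $\Re z$ and every $\Lambda$,
\begin{equation}\label{e:Fhat}
\widehat F(z):=\int_0^1F(\xi)\xi^{-z-1}d\xi\lle
H\xi_0^{1/2-\Re z}\,(1+|\Im z|/Z_1)^{-\Lambda}.
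\end{equation}

\subsection{The spectral expansion}
Take the $l$th Fourier coefficient of the spectral expansion of $V=y^kf\bar g$, multiply
by $e^{-2\pi|l|y}y^{z-2}$ and integrate over $y>0$. For $\Re z=2$ this gives Selberg's
formula \cite{Sel65}
\[
\sum_{m-n=l}A(m)B(n)(1-\xi)^{\frac{k-1}2}\xi^z
=\frac{(4\pi)^k}2\sqrt{|l|}\int\langle V,u\rangle\rho_u(l)
\frac{\Gamma(z-\frac12\pm it_u)}{\Gamma(z)\Gamma(z+k-1)}\,du .
\]
Mellin inversion, which is justified by \eqref{e:Fhat} and Lemma \ref{lem:triple}, yields
\begin{equation}\label{e:Sigma}
\Sigma=\frac{(4\pi)^k}2\int W(t_u)\,\langle V,u\rangle
\sum_{0<\pm l\le L}\frac{\sigma_Q(l)\rho_u(l)}{|l|^{1/2+\lambda}}\,du,
\end{equation}
where
\[
W(t)=\frac1{2\pi i}\int_{(2)}\widehat F(z)
\frac{\Gamma(z-\frac12\pm it)}{\Gamma(z)\Gamma(z+k-1)}\,dz .
\]
We claim that, apart from one explicit term for each $\theta_j>\epsilon$,
\begin{equation}\label{e:W}
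W(t_u)\lle H(1+|t_u|)^{1/2-k}(1+|t_u|/Z_1)^{-3}.
\end{equation}

Suppose first that $t$ is real and $|t|\ge1$. As in \cite{LLY06} we cross the poles at
$z=\frac12+it$ and $z=\frac12-it$, stopping at $\Re z=0$. The gamma quotient has
residues $O(|t|^{1/2-k})$, so these poles contribute within \eqref{e:W}. At $z=iy$ the
quotient is
\[
\ll\frac{(1+|y|)^{2-k}}{(1+|y-t|)(1+|y+t|)}\,e^{-\pi\max(|t|-|y|,0)} .
\]
The new integral is thus $\lle H\xi_0^{1/2}|t|^{1-k}(1+|t|/Z_1)^{-4}$. This is within
\eqref{e:W}, because $\xi_0^{1/2}\lle Z/T\ll Z^{-1/2}$.

For $|t|\le1$ the quotient decays like $|z|^{-k}$. If $|\Im t|\le\epsilon$, the line
$\Re z=\frac12+2\epsilon$ gives \eqref{e:W}. If $t=i\theta_j$ with $\theta_j>\epsilon$,
the line $\Re z=\frac12$ gives \eqref{e:W}, together with the residue at
$z=\frac12+\theta_j$. In that residue we replace $\widehat F(\frac12+\theta_j)$ by
\begin{equation}\label{e:explicit}
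\int_0^\infty U(\xi/\xi_0)(\xi')^{\lambda-1/2-\theta_j}\psi(\pm\xi')\,d\xi' .
\end{equation}
The two integrands differ by a fixed power of $1-\xi$. So the proof of \eqref{e:Fhat}
bounds the change by $\lle H\xi_0^{1-\theta_j}$, which is again within \eqref{e:W}. This
proves the claim.

Substitute $\xi'=|l|/x$ in \eqref{e:explicit}. The explicit terms then contribute
\[
\sum_{\theta_j>\epsilon}b_j\sum_{0<\pm l\le L}
\frac{\sigma_Q(l)\rho_{u_j}(l)}{|l|^{\theta_j}}
\int_0^\infty U(\xi/\xi_0)\,x^{s+\theta_j-3/2-w_1}\psi(l/x)\,dx
\]
to $\Sigma$. Reversing the steps of Section \ref{ss:sep}, with $x$ in place of $n$,
reassembles these terms into the integral in Proposition \ref{prop:upper}.

To the rest of \eqref{e:Sigma} we apply Cauchy--Schwarz, Lemma \ref{lem:triple} and
\eqref{e:LS}. The range $1+|t_u|\asymp K$ contributes
\[
\lle HK^{1/2-k}(1+K/Z_1)^{-3}\cdot K^k\cdot(K^2+L)^{1/2}.
\]
Since $L\lle Z^2$, the sum over dyadic $K$ is $\lle HZ^{3/2}$. This proves Proposition
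\ref{prop:upper}.\qed

\section{The exceptional eigenvalues}\label{s:exc}

Here we prove Proposition \ref{prop:exc}. The function $\cE_Q$ does not depend on the
choice of basis. We may therefore assume that each exceptional $u_j$ is an eigenfunction
of all the $W_Q$ and has a parity $\iota\in\{0,1\}$, so that
$\rho_{u_j}(-l)=(-1)^\iota\rho_{u_j}(l)$. Since $V\circ W_Q=\eta(Q)V$, only forms with
$u_j^Q=\eta(Q)u_j$ have $b_j\ne0$. Fix one of them, write $\theta=\theta_j$, and put
\[
\cD_Q(z)=\zeta(2z)\sum_{l\ge1}\frac{\sigma_Q(l)\,l^\nu\rho_{u_j^Q}(l)}{l^z},\qquad
\Gamma_\iota(z)=\pi^{-z}\,\Gamma\Big(\frac{z+\iota}2\pm\frac\nu2\Big).
\]
For a newform, $\cD_1(z)$ is $\rho_{u_j}(1)L(z+\nu,u_j)L(z-\nu,u_j)$ up to Euler factors
at the primes dividing $N$. The coefficient in Theorem \ref{thm:main} is
\begin{equation}\label{e:beta}
\beta_j(r)=(-1)^\iota\,b_j\,\cD_1(w)\,
\frac{\Gamma_\iota(w-\theta)}{\Gamma_\iota(1-w+\theta)} .
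\end{equation}

Let $E^*=E^*(\cdot,s)$. We apply \eqref{e:RS} to $\Phi=u_jE^*$ if $\iota=0$, and to the
Poisson bracket $\Phi=y^2(\partial_xu_j\,\partial_yE^*-\partial_yu_j\,\partial_xE^*)$ if
$\iota=1$. By \cite[6.576.4]{GR00}, after an integration by parts in the second case,
$\cI_Q(z)$ is a constant times $\Gamma_\iota(z+\theta)\Gamma_\iota(z-\theta)\cD_Q(z)$.
Hence $\cD_Q$ is holomorphic for $\Re z>0$, and
\begin{equation}\label{e:DFE}
\frac{\Gamma_\iota(z-\theta)}{\Gamma_\iota(1-z+\theta)}\,\cD_1(z)
=\frac{\Gamma_\iota(1-z-\theta)}{\Gamma_\iota(z+\theta)}
\sum_{Q\mid N}\varphi_Q(z)\cD_Q(1-z).
\end{equation}
Replacing $\Phi$ by $\Phi\circ W_Q$ gives a similar equation for each $\cD_Q$. For
$|\Re v|\le\epsilon$ and $w_0\in\{w,1-w\}$, convexity then gives
$\cD_Q(w_0+v)\lle(1+r)^{1/2}(1+|v|)^C$. The bound for $\beta_j(r)$ follows.

By \eqref{e:psi}, the form $u_j$ contributes
\[
b_j\,\cD_Q(z)\,\big(\Psi_++(-1)^\iota\Psi_-\big)(z-\theta)
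\]
to $\eta(Q)\zeta(2z)\int_0^\infty\cE_Q(x;h)x^{-z}dx$. Insert this in \eqref{e:Xstar} and
move to $\Re v=\epsilon$, where only $|v|\le T^\epsilon$ matters. The duplication and
reflection formulas give
\[
2(2\pi)^{-2\omega}\Gamma(\omega\pm\nu)\big(\cos\pi\omega+(-1)^\iota\cos\pi\nu\big)
=(-1)^\iota\frac{\Gamma_\iota(\omega)}{\Gamma_\iota(1-\omega)} .
\]
So at $\omega=w_0+v-\theta$, formulas \eqref{e:Psi}, \eqref{e:I} and \eqref{e:stirling}
show that, for any admissible $h$,
\[
\big(\Psi_++(-1)^\iota\Psi_-\big)(\omega)
-(-1)^\iota\frac{\Gamma_\iota(\omega)}{\Gamma_\iota(1-\omega)}
\int|t/2\pi|^{-2\omega-2\nu}h(t)\,d\mu(t)\lle HT^{2\theta-2}Z^3 .
\]
At the same cost we may replace $\gamma(w-v,t)$ in $h_v$ by $|t/2\pi|^{2-4(w-v)}$. The
total error is $\lle HT^{2\theta-2}Z^{7/2}\ll HZ^{3/2}$.

After these replacements, the first of the integrals \eqref{e:Xstar} is
$\frac1{2\pi i}\int_{(\epsilon)}\Xi(w+v)T^{2v}G(v)\,dv/v$, where
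\[
\Xi(z)=(-1)^\iota\,b_j\,\cD_1(z)\,\frac{\Gamma_\iota(z-\theta)}{\Gamma_\iota(1-z+\theta)}
\int|t/2\pi|^{2\theta-2z-2\nu}h(t)\,d\mu(t).
\]
By \eqref{e:DFE}, the others add up to minus the same integral along $\Re v=-\epsilon$.
The total is the residue $\Xi(w)$. Since $2w+2\nu=1$, this is the term of $X(h)$
belonging to $u_j$. The proofs of Proposition \ref{prop:exc} and of Theorems
\ref{thm:second} and \ref{thm:main} are now complete.\qed

{\footnotesize
\begin{thebibliography}{CFKRS05}

\bibitem[ABK25]{ABK25}
A.~Adve, J.~Bonifacio, P.~Kravchuk, D.~Maz\'a\v c, S.~Pal, A.~Radcliffe and G.~Rogelberg,
\emph{Weyl bound for trilinear periods via conformal bootstrap}, arXiv:2508.20576.

\bibitem[BJN23]{BJN23}
V.~Blomer, S.~Jana and P.~D. Nelson, \emph{The Weyl bound for triple product
$L$-functions}, Duke Math. J. \textbf{172} (2023); arXiv:2101.12106.

\bibitem[BLS20]{BLS20}
A.~R. Booker, M.~Lee and A.~Str\"ombergsson, \emph{Twist-minimal trace formulas and the
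Selberg eigenvalue conjecture}, J. London Math. Soc. \textbf{102} (2020);
arXiv:1803.06016.

\bibitem[BR99]{BR99}
J.~Bernstein and A.~Reznikov, \emph{Analytic continuation of representations and
estimates of automorphic forms}, Ann. of Math. \textbf{150} (1999), 329--352.

\bibitem[CFKRS05]{CFKRS05}
J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein and N.~C. Snaith,
\emph{Integral moments of $L$-functions}, Proc. London Math. Soc. \textbf{91} (2005),
33--104.

\bibitem[DI82]{DI82}
J.-M. Deshouillers and H.~Iwaniec, \emph{Kloosterman sums and Fourier coefficients of
cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem[Goo81]{Goo81}
A.~Good, \emph{Cusp forms and eigenfunctions of the Laplacian}, Math. Ann. \textbf{255}
(1981), 523--548.

\bibitem[GR00]{GR00}
I.~S. Gradshteyn and I.~M. Ryzhik, \emph{Table of integrals, series, and products},
sixth ed., Academic Press, 2000.

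\bibitem[GZ99]{GZ99}
D.~Goldfeld and S.~Zhang, \emph{The holomorphic kernel of the Rankin--Selberg
convolution}, Asian J. Math. \textbf{3} (1999), 729--747.

\bibitem[HL14]{HL14}
J.~Hoffstein and M.~Lee, \emph{Shifted multiple Dirichlet series}, arXiv:1412.5917.

\bibitem[HL20]{HL20}
J.~Hoffstein and M.~Lee, \emph{Second moments of Rankin--Selberg convolutions and
shifted Dirichlet series}, arXiv:2008.12040.

\bibitem[HLN20]{HLN20}
J.~Hoffstein, M.~Lee and M.~Nastasescu, \emph{First moments of Rankin--Selberg
convolutions of automorphic forms on $\mathrm{GL}(2)$}, arXiv:2008.12035.

\bibitem[IK04]{IK04}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Iwa90]{Iwa90}
H.~Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith.
\textbf{56} (1990), 65--82.

\bibitem[Iwa02]{Iwa02}
H.~Iwaniec, \emph{Spectral methods of automorphic forms}, second ed., Amer. Math. Soc.,
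2002.

\bibitem[JM05]{JM05}
M.~Jutila and Y.~Motohashi, \emph{Uniform bound for Hecke $L$-functions}, Acta Math.
\textbf{195} (2005), 61--115.

\bibitem[JM06]{JM06}
M.~Jutila and Y.~Motohashi, \emph{Uniform bounds for Rankin--Selberg $L$-functions},
Proc. Sympos. Pure Math. \textbf{75} (2006), 243--256.

\bibitem[Kim03]{Kim03}
H.~H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the
symmetric fourth of $\mathrm{GL}_2$}, with Appendix 2 by H.~H. Kim and P.~Sarnak,
J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem[KMP21]{KMP21}
P.~Kravchuk, D.~Maz\'a\v c and S.~Pal, \emph{Automorphic spectra and the conformal
bootstrap}, arXiv:2111.12716.

\bibitem[KMV02]{KMV02}
E.~Kowalski, P.~Michel and J.~VanderKam, \emph{Rankin--Selberg $L$-functions in the
level aspect}, Duke Math. J. \textbf{114} (2002), 123--191.

\bibitem[LLY06]{LLY06}
Y.-K. Lau, J.~Liu and Y.~Ye, \emph{A new bound $k^{2/3+\epsilon}$ for Rankin--Selberg
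$L$-functions for Hecke congruence subgroups}, Int. Math. Res. Pap. (2006), Art. ID 35090.

\bibitem[Sar01]{Sar01}
P.~Sarnak, \emph{Estimates for Rankin--Selberg $L$-functions and quantum unique
ergodicity}, J. Funct. Anal. \textbf{184} (2001), 419--453.

\bibitem[Sel65]{Sel65}
A.~Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc.
Sympos. Pure Math. \textbf{8} (1965), 1--15.

\bibitem[Wan26]{Wan26}
Z.~Wang, \emph{Weyl bounds for $\mathrm{GL}_2\times\mathrm{GL}_2$ Rankin--Selberg
$L$-functions via short spectral moments}, arXiv:2610.27804.

\bibitem[WW26]{WW26}
H.~Wang and X.~Wang, \emph{Second moments and non-vanishing of Rankin--Selberg
$L$-functions in the weight aspect}, arXiv:2611.41521.

\end{thebibliography}
}

\end{document}
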